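\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\HK}{\mathsf{H\kern-3pt K}}
\newcommand{\He}{\mathsf{He}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Duality and self-improvement of transportation inequalities for Markov kernels}
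\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baudoin and Eldredge identified the reverse Poincar\'e inequality for a Markov kernel with a Hellinger--Kantorovich contraction, and the reverse logarithmic Sobolev inequality with a stronger contraction of R\'enyi type. We extend both equivalences to general pairs of convex Hamiltonians. We then show that for a Markov semigroup with Gaussian tails, the first contraction improves to the second precisely when the semigroup is uniformly irreducible. No symmetry, reference measure or carr\'e du champ is needed. Under Gaussian kernel bounds on a doubling space with a $(1,1)$-Poincar\'e inequality, both are also equivalent to a Lipschitz bound in any one of the distances $W_p$, $1\le p\le\infty$. This carries a recent theorem of Baudoin and Yang beyond symmetric Dirichlet forms. As an application, we obtain Wang's Harnack inequality with every exponent, and the $L^1$ gradient estimate, for elliptic diffusions with H\"older continuous diffusion coefficient and bounded measurable drift.
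\end{abstract}

\tableofcontents

\section{Introduction}

This paper strengthens two theorems of F.~Baudoin and N.~Eldredge \cite{BE} about a Markov kernel $P$ on a length space $X$. Extending work of Luise and Savar\'e \cite{LS}, they proved in \cite[Theorem 3.7]{BE} that the reverse Poincar\'e inequality
\begin{equation}\label{RPI}
|\nabla Pf|^2\le C\big(P(f^2)-(Pf)^2\big),\qquad f\in\lip_b(X),\tag{RPI}
\end{equation}
is equivalent to the bound
\begin{equation}\label{HKC}
\He_2(\mu_0P,\mu_1P)\le\HK_{4/C}(\mu_0,\mu_1),\qquad\mu_0,\mu_1\in\cP(X),\tag{HKC}
\end{equation}
of the Hellinger distance by the Hellinger--Kantorovich distance of \cite{LMS}. In \cite[Theorem 5.15]{BE} they proved that the reverse logarithmic Sobolev inequality
\begin{equation}\label{rLSI}
\frac{|\nabla Pf|^2}{Pf}\le C\big(P(f\ln f)-Pf\ln Pf\big),\qquad 0<f\in\lip_b(X),\tag{rLSI}
\end{equation}
is equivalent to the contraction
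\begin{equation}\label{ETI}
T_{0,\kappa C}(\mu_0P,\mu_1P)\le T_{\kappa,\kappa C}(\mu_0,\mu_1),\qquad\mu_0,\mu_1\in\cP(X),\ \kappa>0,\tag{ETI}
\end{equation}
of their R\'enyi-type divergences, and also to Wang's Harnack inequality
\begin{equation}\label{WHI}
Pf(x)^p\le\exp\Big(\frac{p}{p-1}\frac{Cd(x,y)^2}{4}\Big)P(f^p)(y),\qquad p>1,\ 0<f\in\lip_b(X).\tag{WHI}
\end{equation}
For inequalities that also contain $|\nabla f|$ on the right side, they showed that a contraction follows \cite[Theorems 3.4 and 5.14]{BE}, but did not prove the converse.

Our first result, Theorem \ref{duality}, gives both directions for every inequality of the form
\[
G(Pf,|\nabla Pf|)\le P\big(H(f,|\nabla f|)\big),
\]
where $G,H$ are convex Hamiltonians and $G$ is coercive. It contains the equivalences \eqref{RPI}$\iff$\eqref{HKC} and \eqref{rLSI}$\iff$\eqref{ETI}, as well as Kuwada's $L^2$ duality \cite{Ku}. Other extensions of Kuwada's duality, and its relation to the Hopf--Lax semigroup, can be found in \cite{Ku2,BGL,FH}.

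Our main results concern the gap between the two theorems of \cite{BE}. For one kernel, \eqref{rLSI} is strictly stronger than \eqref{RPI}. For a semigroup, one may ask whether \eqref{RPI} with constants $C/t$ implies \eqref{rLSI} with constants $C'/t$. The best result we know of is the very recent one of Baudoin and Yang \cite{BY}. They consider the heat semigroup of a strongly local \emph{symmetric} Dirichlet form, with a carr\'e du champ and a doubling measure. They show that the bound $|\nabla P_tf|\le Ct^{-1/2}\|f\|_\infty$ is then equivalent to a Li--Yau inequality and to the estimate
\begin{equation}\label{GE}
|\nabla P_tf|\le KP_t|\nabla f|,\qquad f\in\lip_b(X),\tag{GE}
\end{equation}
from which \eqref{rLSI} follows. In particular they obtain \eqref{GE} on all Carnot groups. Earlier results in this direction include \cite{Li,BBBC,El,CJKS}.

We study the question in the setting of \cite{BE}, where there is no reference measure and hence no symmetry. Theorem \ref{main} answers it for every Markov semigroup with Gaussian tails: \eqref{HKC} improves to \eqref{ETI} if and only if the semigroup is uniformly irreducible. Example \ref{bessel} shows that this condition can fail. The key step is Lemma \ref{ratio}, which uses only positivity and the semigroup law. It says that an inequality $P_{2\tau}\ge\alpha P_\tau$ prevents the growth rate of $t\mapsto P_tf(x)$ from dropping quickly.

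In Theorem \ref{wasserstein} we assume two-sided Gaussian bounds on a doubling space with a $(1,1)$-Poincar\'e inequality, still without symmetry. Then \eqref{HKC} and \eqref{ETI} are equivalent to \eqref{GE}, and to
\begin{equation}\label{WC}
W_p(\mu_0P_t,\mu_1P_t)\le KW_p(\mu_0,\mu_1),\qquad\mu_0,\mu_1\in\cP(X),\tag{WC}
\end{equation}
for any one $p\in[1,\infty]$. In particular the case $p=1$, which is not among the equivalent conditions of \cite[Theorem C]{BY}, implies the case $p=\infty$. Section \ref{applications} treats elliptic and subelliptic operators in non-divergence form with rough coefficients.

Theorem \ref{duality} preserves constants exactly. Theorems \ref{main} and \ref{wasserstein} do not, and like the results of \cite{BY} they are not dimension-free.

\section{Setting and notation}

As in \cite{BE}, $(X,d)$ is a complete proper length space. It is therefore separable and geodesic. Balls $B(x,r)$ are open, $\lip_b(X)$ is the Banach space of bounded Lipschitz functions, and
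\[
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.
\]
A function with $|\nabla f|\le L$ everywhere is $L$-Lipschitz, as one sees by restricting it to geodesics. We will use the following consequence of Fatou's lemma. If the difference quotients at $x$ of a family $f_\omega$ are dominated by an integrable function of $\omega$, then
\begin{equation}\label{fatou}
\Big|\nabla\int f_\omega\,\d\omega\Big|(x)\le\int|\nabla f_\omega|(x)\,\d\omega .
\end{equation}

We write $\cP(X)$ for the Borel probability measures, $W_p$ for the Kantorovich--Wasserstein distances, and $\|\xi\|=|\xi|(X)$ for the total variation norm of a signed measure. This norm is the supremum of $\int f\,\d\xi$ over $f\in\lip_b(X)$ with $|f|\le1$. A Markov kernel acts on functions by $f\mapsto Pf$ and on measures by $\mu\mapsto\mu P$.

\section{Convex Hamiltonians and functional inequalities}

\subsection{The dynamic dual costs}

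Fix an open interval $I\subset\R$, and let $\cD$ be the set of Lipschitz functions on $X$ with values in a compact subset of $I$. A \emph{Hamiltonian} is a continuous convex function $H:I\times[0,\infty)\to\R$ which is nondecreasing in its second variable. It is \emph{coercive} if $H(u,r)\to\infty$ as $r\to\infty$, and we then set $H(u,\infty)=\infty$. We write $H^*(\lambda,v)=\sup_{u,r}\,[\lambda u+vr-H(u,r)]$.

\begin{definition}
For $t>0$, let $\cS_t(H)$ be the set of $\varphi\in C^1([0,t],\lip_b(X))$, with values in a compact subset of $I$, such that
\begin{equation}\label{HJ}
\partial_s\varphi_s+H(\varphi_s,|\nabla\varphi_s|)\le0 .
\end{equation}
For finite positive measures $\mu_0,\mu_1$, put
\[
\cT^H_t(\mu_0,\mu_1)=\sup_{\varphi\in\cS_t(H)}\Big[\int\varphi_t\,\d\mu_1-\int\varphi_0\,\d\mu_0\Big].
\]
\end{definition}

The costs of \cite{BE} are special cases. If $I=\R$ and $H=ar^2+bu^2$, then $\cT_t^H=W_{ta,tb}=t^{-1}W_{a,b}$, where $W_{a,1}=\HK_{4a}^2$ and $W_{0,1}=\He_2^2$. If $I=(0,\infty)$ and $H=ar^2/u+bu\ln u$, then $\cT^H_t=T_{ta,tb}$.

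A general $H$ has no Hopf--Lax formula, and $|\nabla f|$ need not be semicontinuous. The next lemma nevertheless provides enough subsolutions.

\begin{lemma}\label{barrier}
Let $f\in\cD$, $\nu\in\cP(X)$ and $h>\int H(f,|\nabla f|)\,\d\nu$. For all small $t>0$ there exist $\varphi,\psi\in\cS_t(H)$ with
\begin{align*}
\varphi_0&\le f+t^2,&\int\varphi_t\,\d\nu&\ge\int f\,\d\nu-th,\\
\psi_t&\ge f-t^2,&\int\psi_0\,\d\nu&\le\int f\,\d\nu+th .
\end{align*}
\end{lemma}

\begin{proof}
It suffices to construct $\varphi$. Indeed, if $\tilde\varphi$ is constructed for $-f$ and the Hamiltonian $H(-u,r)$, we may take $\psi_s=-\tilde\varphi_{t-s}$.

Let $L$ be the Lipschitz constant of $f$. Let $J\subset I$ be a compact interval whose interior contains the closure of $f(X)$, and let $K=1+\max_{J\times[0,L+2]}|H|$. Put
\[
k_z=|\nabla f|(z)+2\eps,\qquad h_z=H(f(z),k_z)+\eps,
\]
with $\eps\in(0,1)$ so small that $\int h_z\,\nu(\d z)<h$. Note that $|h_z|\le K$. Let $R=8Kt/\eps$, and let $E_t$ be the Borel set of those $z$ for which
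\[
f(y)\ge f(z)-(k_z-\eps)d(y,z),\qquad y\in B(z,R).
\]
The sets $E_t$ increase to $X$ as $t\downarrow0$. For $z\in E_t$, consider the cone
\[
c^z_s(y)=f(z)-k_zd(y,z)-h_zs,\qquad y\in B(z,R),\quad 0\le s\le2t.
\]
It differs from $f(z)$ by $O(t)$, uniformly in $z$. So for small $t$, all the cones and the function $f-Ks$ take values in $J$ and satisfy \eqref{HJ}. Moreover $c_0^z\le f$, and $c^z_s(y)<f(y)-Ks$ when $R/2<d(y,z)<R$.

For finite $Z\subset E_t$, let $\varphi^Z_s(y)$ be the maximum of $f(y)-Ks$ and of those $c_s^z(y)$, $z\in Z$, which are defined. By the last inequality, $\varphi^Z$ is locally the maximum of a fixed finite family of subsolutions. It is $(L+2)$-Lipschitz in $y$ and $K$-Lipschitz in $s$, and $\varphi_0^Z=f$. Fix $y$. For all but finitely many $s$, the functions attaining the maximum at $(s,y)$ have the same time derivative, and $|\nabla\varphi_s^Z|(y)$ is at most the largest of their slopes. Hence $\varphi^Z$ satisfies \eqref{HJ} at $(s,y)$.

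The continuous functions $\varphi_t^Z$ form a directed family. Their supremum is at least $f(z)-th_z$ at each $z\in E_t$, and at least $f-Kt$ everywhere. By separability and monotone convergence,
\[
\sup_Z\int\varphi_t^Z\,\d\nu\ge\int f\,\d\nu-t\int h_z\,\nu(\d z)-2Kt\,\nu(E_t^c)>\int f\,\d\nu-th+t^2
\]
for small $t$. Choose $Z$ for which the integral exceeds the right side. Set $\varphi_s=\int\varphi^Z_{s+\sigma}\varrho(\sigma)\,\d\sigma$, where $\varrho$ is a smooth probability density supported in $(0,t^2/K)$. Then $\varphi\in C^1([0,t],\lip_b(X))$ and $|\varphi-\varphi^Z|\le t^2$. Finally, \eqref{HJ} holds everywhere by \eqref{fatou} and Jensen's inequality.
\end{proof}

\subsection{Functional inequalities}

\begin{theorem}\label{duality}
Let $G,H$ be Hamiltonians, with $G$ coercive, and let $P$ be a Markov kernel. The following are equivalent:
\begin{enumerate}
\item The functional inequality
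\begin{equation}\label{FI}
G(Pf,|\nabla Pf|)\le P\big(H(f,|\nabla f|)\big),\qquad f\in\cD.\tag{FI}
\end{equation}
\item The contraction, for all $t>0$ and all finite positive measures,
\begin{equation}\label{TC}
\cT_t^H(\mu_0P,\mu_1P)\le\cT_t^G(\mu_0,\mu_1).\tag{TC}
\end{equation}
\item The two-point inequality, for all $t>0$, $\lambda\in\R$ and $x,y\in X$,
\begin{equation}\label{TP}
\cT_t^H(e^{-\lambda t}\delta_yP,\delta_xP)\le G^*\Big(\lambda,\frac{d(x,y)}t\Big)\int_0^te^{-\lambda s}\,\d s.\tag{TP}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The function $G(u,|r|)$ is convex on $I\times\R$, so $G$ is the supremum of its affine minorants $\lambda u+vr-G^*(\lambda,v)$ with $v\ge0$. By coercivity, one of them has $v>0$. Taking convex combinations, we see that those with $v>0$ suffice.

\eqref{FI}$\implies$\eqref{TC}: This is the argument of \cite{LS,BE}. For $f\in\cD$, \eqref{FI} shows that $|\nabla Pf|$ is bounded. By linearity $P$ maps $\lip_b(X)$ into itself, and it is bounded there by the closed graph theorem. Applying $P$ to \eqref{HJ} shows that $P\varphi\in\cS_t(G)$ whenever $\varphi\in\cS_t(H)$, and \eqref{TC} follows.

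\eqref{TC}$\implies$\eqref{TP}: Let $\varphi\in\cS_t(G)$, and let $(z_s)_{0\le s\le t}$ be a geodesic from $y$ to $x$ with speed $v=d(x,y)/t$. The Lipschitz function $w(s)=\varphi_s(z_s)$ satisfies
\[
w'\le-G\big(w,|\nabla\varphi_s|(z_s)\big)+v|\nabla\varphi_s|(z_s)\le G^*(\lambda,v)-\lambda w
\]
almost everywhere. Integrating, we find that $\cT^G_t(e^{-\lambda t}\delta_y,\delta_x)$ is at most the right side of \eqref{TP}.

\eqref{TP}$\implies$\eqref{FI}: Fix $f\in\cD$, $x\in X$ and $h>P(H(f,|\nabla f|))(x)$. Fix also $\lambda\in\R$ and $v>0$ with $g:=G^*(\lambda,v)<\infty$. For $y\ne x$ close to $x$, put $t=d(x,y)/v$, and take $\varphi,\psi$ from Lemma \ref{barrier} with $\nu=\delta_xP$. Test \eqref{TP} with $\varphi$, and test it with $\psi$ after exchanging $x$ and $y$. This gives
\begin{align*}
Pf(x)-e^{-\lambda t}Pf(y)&\le t(g+h)+O(t^2),\\
Pf(y)-e^{-\lambda t}Pf(x)&\le t(g+h)+O(t^2).
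\end{align*}
After multiplying the first line by $e^{\lambda t}$, we conclude that
\[
|Pf(y)-Pf(x)|\le t\big(g+h-\lambda Pf(x)\big)+O(t^2).
\]
Letting $y\to x$ yields $\lambda Pf(x)+v|\nabla Pf|(x)-G^*(\lambda,v)\le h$. Take the supremum over $(\lambda,v)$ and the infimum over $h$.
\end{proof}

For the two families in \cite{BE}, probability measures are enough.

\begin{corollary}\label{families}
Let $a>0$ and $\gamma\ge0$.
\begin{enumerate}
\item For $0\le b\le\beta$, the inequality
\begin{equation}\label{mixed}
a|\nabla Pf|^2+b(Pf)^2\le\gamma P|\nabla f|^2+\beta P(f^2),\qquad f\in\lip_b(X),
\end{equation}
holds if and only if $W_{\gamma,\beta}(\mu_0P,\mu_1P)\le W_{a,b}(\mu_0,\mu_1)$ on $\cP(X)$. It is also equivalent to $W_{\gamma,\beta}(\delta_yP,\delta_xP)\le d(x,y)^2/4a$ for all $x,y$.
\item For $b>0$, the inequality
\[
a\frac{|\nabla Pf|^2}{Pf}\le\gamma P\Big(\frac{|\nabla f|^2}f\Big)+b\big(P(f\ln f)-Pf\ln Pf\big),\qquad0<f\in\lip_b(X),
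\]
holds if and only if $T_{\kappa\gamma,\kappa b}(\mu_0P,\mu_1P)\le T_{\kappa a,\kappa b}(\mu_0,\mu_1)$ on $\cP(X)$ for all $\kappa>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both parts the contraction follows from Theorem \ref{duality}.

In part 1, the contraction implies the bound for point masses, because $W_{a,b}(\delta_y,\delta_x)\le d(x,y)^2/4a$ by the computation above with $\lambda=0$. That bound is \eqref{TP} for $G=ar^2$ and $H=\gamma r^2+\beta u^2$, since $G^*(\lambda,v)=\infty$ for $\lambda\ne0$. Hence $a|\nabla Pf|^2\le\gamma P|\nabla f|^2+\beta P(f^2)$. Applying this at $x$ to $f-Pf(x)$ gives \eqref{mixed}.

In part 2, take $G=ar^2/u+bu\ln u$ and $H=\gamma r^2/u+bu\ln u$. For $c>0$, the map $\varphi_s\mapsto c^{\exp(-bs)}\varphi_s$ is a bijection of $\cS_t(G)$, and also of $\cS_t(H)$. With $\theta=e^{-bt}$, both costs therefore satisfy $\cT_t(c^{1-\theta}\mu_0,\mu_1)=c^{-\theta}\cT_t(\mu_0,\mu_1)$. So the contraction extends to the pairs $(e^{-\lambda t}\delta_y,\delta_x)$, which gives \eqref{TP} and then \eqref{FI}. If $\inf f=0$, apply \eqref{FI} to $f+\eps$ and let $\eps\to0$.
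\end{proof}

The case $\gamma=0$ gives \eqref{RPI}$\iff$\eqref{HKC} and \eqref{rLSI}$\iff$\eqref{ETI}. The case $b=\beta=0$ of part 1 is Kuwada's $L^2$ duality.

\section{From Hellinger--Kantorovich to entropic contraction}\label{semigroup}

\subsection{Statement and examples}

From now on $(P_t)_{t\ge0}$ is a family of Markov kernels with $P_0=\mathrm{Id}$ and $P_{t+s}=P_tP_s$. Fix a time horizon $t_*\in(0,\infty]$. We say that the semigroup satisfies \eqref{RPI} if there is a $C$ such that $P_t$ satisfies it with constant $C/t$ for all $0<t<t_*$. The same convention applies to \eqref{HKC}, \eqref{rLSI}, \eqref{ETI} and \eqref{WHI}.

We use three further conditions: Gaussian tails, uniform irreducibility, and a Lipschitz bound in total variation. Each is required for some $A\ge2$, all $0<t<t_*$ and all $x,y\in X$:
\begin{align}
P_t(x,B(x,r)^c)&\le Ae^{-r^2/(At)}\quad\text{for all }r>0,\label{GT}\tag{GT}\\
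P_t(x,B(y,\sqrt t))&\ge1/A\quad\text{whenever }d(x,y)\le2\sqrt t,\label{UI}\tag{UI}\\
\|\delta_xP_t-\delta_yP_t\|&\le A\,d(x,y)/\sqrt t.\label{TV}\tag{TV}
\end{align}

\begin{theorem}\label{main}
For a Markov semigroup satisfying \eqref{GT}, the following are equivalent:
\begin{enumerate}
\item The bound \eqref{TV}, together with \eqref{UI}.
\item The inequality \eqref{RPI}, or equivalently \eqref{HKC}, together with \eqref{UI}.
\item The inequality \eqref{rLSI}, or equivalently \eqref{ETI} or \eqref{WHI}.
\end{enumerate}
In each implication, the new constants depend only on the assumed ones.
\end{theorem}

Neither irreducibility nor the semigroup law can be omitted.

\begin{example}\label{bessel}
Let $X=[0,\infty)$, and let $P_t$ be the semigroup of the Bessel process $Y_t$ of dimension zero \cite[Chapter XI]{RY}. Started from $x$, it satisfies
\[
\mathbb E\,e^{\lambda Y_t^2}=\exp\Big(\frac{\lambda x^2}{1-2\lambda t}\Big),\qquad\lambda<\frac1{2t}.
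\]
Chernoff's bound at the level $y^2$, with $1-2\lambda t=x/y$, gives $\mathbb P(|Y_t-x|\ge r)\le2e^{-r^2/2t}$. So \eqref{GT} holds. The formula also shows that $Y_t^2/2t$ is a sum of a Poisson number of independent standard exponential variables, where the Poisson mean is $x^2/2t$. A Markov kernel does not increase the Hellinger distance, so a comparison of two Poisson laws gives
\[
\He_2(\delta_xP_t,\delta_yP_t)^2\le2-2e^{-(x-y)^2/4t}\le\frac{(x-y)^2}{2t}.
\]
By Corollary \ref{families}, \eqref{RPI} holds with constant $2/t$. However, $\delta_0P_t=\delta_0$ and $\delta_1P_t\ne\delta_0$. Hence \eqref{WHI} fails for every $t>0$ and every constant.
\end{example}

\begin{example}
On $\R$, let $Q_t(x,\cdot)$ be the normal law with mean $x$ and variance $t(2+\sin(x/\sqrt t))^2$. These kernels have two-sided Gaussian bounds. Their Fisher information in $x$ is at most $3/t$, which gives \eqref{RPI}. But two normal laws with different variances are at infinite $W_\infty$ distance, and in one direction their R\'enyi divergences of large order are infinite. So \eqref{WHI} fails, as does \eqref{WC} for $p=\infty$.
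\end{example}

Below, $c$ and $C$ denote positive constants depending only on the constants in the hypotheses.

\begin{remark}\label{scaling}
All our conditions are unchanged if $d$, $P_s$, $t_*$ are replaced by $d/\sqrt t$, $P_{ts}$, $t_*/t$. Next, if a kernel $P$ satisfies \eqref{rLSI} or a Lipschitz bound in total variation, then so does $PQ$, with the same constant, for any Markov kernel $Q$. For \eqref{rLSI} this is Jensen's inequality. Also, \eqref{GE} at time $t/N$ implies \eqref{GE} at time $t$ with constant $K^N$. It is therefore enough to prove these estimates at time $1$, assuming that $t_*$ exceeds a large constant. We make this assumption in all the proofs.
\end{remark}

\subsection{A parabolic Harnack inequality}

We first show that \eqref{TV} can be localized.

\begin{lemma}\label{local}
Assume \eqref{GT} and \eqref{TV}. There is $C_0\ge1$ with the following property. If $t<t_*$, and $g$ is a bounded Borel function with $|g|\le M\exp(d(x,\cdot)^2/(C_0t))$, then
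\[
|P_tg(x)-P_tg(x')|\le C_0M\frac{d(x,x')}{\sqrt t}\qquad\text{whenever }d(x,x')\le\sqrt t .
\]
\end{lemma}

\begin{proof}
By scaling, let $t=1$. Put $\ell=d(x,x')\le1$, $\xi_s=\delta_xP_s-\delta_{x'}P_s$ and $F(s,r)=|\xi_s|(B(x,r)^c)$. Since $|\xi_{2s}|\le|\xi_s|P_s$, the hypotheses give
\[
F(2s,r+h)\le F(s,r)+A^2\ell s^{-1/2}e^{-h^2/(As)}.
\]
Let $r\ge4$, and iterate with $s_k=2^{-k}$ and $h_k=2^{-k/4}r/12$ for $k\ge1$. As $\sum h_k\le r/2$, we obtain
\[
F(1,r)\le F(s_n,r/2)+A^2\ell\sum_{k\ge1}2^{k/2}\exp\Big(-\frac{2^{k/2}r^2}{144A}\Big).
\]
The first term tends to $0$ as $n\to\infty$ by \eqref{GT}, because $r/2\ge\ell+1$. So $F(1,r)\le C\ell e^{-cr^2}$. For $r\le4$ the same bound follows from \eqref{TV}. Hence $\int\exp(d(x,\cdot)^2/C_0)\,\d|\xi_1|\le C_0\ell$ for large $C_0$.
\end{proof}

The next proof combines a growth lemma with the choice of an almost maximal point, in the manner of Krylov and Safonov \cite{KS}. Local versions of the two conclusions appear as a criterion in \cite[Theorem C(vi)]{BY}.

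\begin{proposition}\label{harnack}
Assume \eqref{GT}, \eqref{UI} and \eqref{TV}. There is a constant $\alpha\in(0,1]$ such that, for $0<\tau\le1$ and bounded Borel $f\ge0$,
\begin{gather}
P_{2\tau}f\ge\alpha P_\tau f,\label{H1}\\
|P_\tau f(x)-P_\tau f(x')|\le C\frac{d(x,x')}{\sqrt\tau}P_{2\tau}f(x)\qquad\text{if }d(x,x')\le c\sqrt\tau.\label{H2}
\end{gather}
\end{proposition}

\begin{proof}
By scaling, let $\tau=1$. Fix $x$ and write $\rho=d(x,\cdot)$.

\emph{Step 1: A lower bound for small balls.} Let $s\le\min(r^2,1)$ and $z\in B(y,r+\sqrt s)$. A geodesic from $y$ to $z$ contains a point $y'$ with $d(y,y')\le r-\sqrt s$ and $d(y',z)\le2\sqrt s$. So \eqref{UI} gives
\begin{equation}\label{spread}
P_s1_{B(y,r)}\ge A^{-1}1_{B(y,r+\sqrt s)}.
\end{equation}
Let $t\in[1,2]$. Using \eqref{spread} $n$ times with $s=r^2$, we pass from radius $2^{-n}$ to radius $1$ in time at most $1/3$. Divide the remaining time $\sigma\in[2/3,2]$ into $k=\lceil2\rho(y)^2\rceil+2$ equal parts. Then $k$ further applications of \eqref{spread} increase the radius by $\sqrt{k\sigma}\ge\rho(y)$. Thus $P_t(x,B(y,2^{-n}))\ge A^{-n-k}$. With $\gamma=2\ln A$, it follows that
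\begin{equation}\label{smallball}
P_t(x,B(y,r))\ge c\,r^\gamma e^{-\gamma\rho(y)^2},\qquad1\le t\le2,\quad 0<r\le1 .
\end{equation}

\emph{Step 2: A weighted supremum.} Let $u_s=P_sf$, $\Lambda=\gamma+1$ and $\eps=1/(2\Lambda C_0)$. We claim that
\begin{equation}\label{sup}
M:=\sup_{0<s\le1,\ y\in X}s^{\gamma/2}e^{-\Lambda\rho(y)^2}u_s(y)\le Cu_2(x).
\end{equation}
The supremum is finite, so we can choose $(s,y)$ where the expression is at least $M/2$. Put $h=\eps s/(1+\rho(y))^2\le s/2$. For every $z$,
\[
\rho(z)^2-\rho(y)^2\le1+(1+\rho(y)^2)d(y,z)^2\le1+\eps\,d(y,z)^2/h .
\]
The definition of $M$ now gives $u_{s-h}(z)\le Cu_s(y)\exp(d(y,z)^2/(C_0h))$. By Lemma \ref{local} at time $h$, we have $u_s\ge u_s(y)/2$ on $B(y,c\sqrt h)$. Then \eqref{smallball} yields
\[
u_2(x)=P_{2-s}u_s(x)\ge c\,u_s(y)\,s^{\gamma/2}(1+\rho(y))^{-\gamma}e^{-\gamma\rho(y)^2}\ge cM.
\]

\emph{Step 3: Conclusion.} Taking $(s,y)=(1,x)$ in \eqref{sup} gives \eqref{H1}. Taking $s=1-\eps$ gives $u_{1-\eps}\le Cu_2(x)\exp(\rho^2/(C_0\eps))$, and Lemma \ref{local} at time $\eps$ gives \eqref{H2}.
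\end{proof}

\subsection{Growth of positive solutions in time}

The two sides of \eqref{H2} involve different times, whereas \eqref{rLSI} involves only one. We now remove this delay, keeping the hypotheses of Proposition \ref{harnack}.

A \emph{solution} is a family $(u_t)_{t>0}$ of bounded nonnegative Borel functions with $u_{t+s}=P_su_t$. For fixed $x$ we write
\[
u(t)=u_t(x),\qquad r_\tau(t)=\frac{u(t)}{u(t+\tau)} .
\]
By \eqref{H1}, $u(t+\tau)\ge\alpha u(t)$ whenever $\tau\le1$ and $\tau<t$.

\begin{lemma}\label{ratio}
Let $\tau\le1$, $t>2\tau$ and $u(t)>0$. Then for $s\in\{t,t+\tau,t+2\tau,\dots\}$,
\[
r_\tau(s)\le r_\tau(t)+\frac2\alpha\,\frac{s-t}t .
\]
\end{lemma}

\begin{proof}
By iteration it suffices to treat $s=t+\tau$. Let $n=\lceil t/2\tau\rceil\ge2$ and $t_0=t-(n-2)\tau$, so that $t_0>n\tau$. Put $a_i=\alpha^{-i}u(t_0+i\tau)$. For $0\le j\le n$, the $j$th forward difference of this sequence is
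\[
b_j:=\sum_{i=0}^j\binom ji(-1)^{j-i}a_i=\alpha^{-j}\big[(P_{2\tau}-\alpha P_\tau)^ju_{t_0-j\tau}\big](x).
\]
It is nonnegative by \eqref{H1}. Newton's formula gives $a_k=\sum_j\binom kjb_j$ for $k\le n$.

Let $Y$ be a random variable equal to $n-j$ with probability $\binom njb_j/a_n$. Then
\[
\mathbb EY=n\,\frac{a_{n-1}}{a_n},\qquad\mathbb E[Y(Y-1)]=n(n-1)\frac{a_{n-2}}{a_n}.
\]
Dividing $(\mathbb EY)^2\le\mathbb E[Y(Y-1)]+\mathbb EY$ by $n\,\mathbb EY$, we get
\[
\frac{a_{n-1}}{a_n}\le\frac{a_{n-2}}{a_{n-1}}+\frac1n .
\]
This says that $\alpha r_\tau(t+\tau)\le\alpha r_\tau(t)+1/n$, and $1/n\le2\tau/t$.
\end{proof}

\begin{corollary}\label{nodelay}
Let $t\in[1,2]$ and $L\ge1$. Suppose that $u(t)>0$, and that $u(s)\le e^Lu(t)$ for $t\le s\le t+1$. Then $u(t+\tau)\le4u(t)$ for $0<\tau\le\alpha/(32L)$, and
\[
|\nabla u_t|(x)\le C\sqrt L\,u_t(x).
\]
\end{corollary}

\begin{proof}
Suppose that $r_\tau(t)<1/4$, and let $n=\lfloor\alpha/8\tau\rfloor\ge3L$. Lemma \ref{ratio} gives $r_\tau(t+i\tau)\le1/2$ for $0\le i\le n$. Hence $u(t+n\tau)\ge2^nu(t)>e^Lu(t)$, a contradiction. For the gradient bound, apply \eqref{H2} to $u_{t-\tau}$ with $\tau=\alpha/(32L)$.
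\end{proof}

For bounded solutions, this is a gradient estimate of Hamilton's type \cite{Ha}. It remains to replace the supremum by an entropy.

\begin{proof}[Proof of Theorem \ref{main}]
The equivalences within items 2 and 3 are those of \cite{BE}.

$1\implies3$: Fix $x$, and let $\nu=\delta_xP_1$ and $w(s)=\sqrt{1+\ln(1/s)}$ for $0<s\le1$. Given a Borel set $S$, apply Corollary \ref{nodelay} to $u_t=P_t1_S+\eta$ with $L=1+\ln\frac{1+\eta}{\nu(S)+\eta}$, and let $\eta\downarrow0$. Since $w$ is decreasing, we get
\[
|\nabla P_11_S|(x)\le C\int_0^{\nu(S)}w(s)\,\d s.
\]
Write a bounded Borel function $g\ge0$ as $\int_0^{\|g\|_\infty}1_{\{g>\lambda\}}\,\d\lambda$, and use \eqref{fatou}, the domination being provided by \eqref{TV}. This gives
\begin{equation}\label{rearr}
|\nabla P_1g|(x)\le C\int_0^1g^*w\,\d s,
\end{equation}
where $g^*$ is the decreasing rearrangement of $g$ with respect to $\nu$.

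Let $0<f\in\lip_b(X)$, normalized so that $\int f\,\d\nu=1$, and put $E=\int f\ln f\,\d\nu$. We must show that $|\nabla P_1f|(x)\le C\sqrt E$. Note that $\int_0^1e^{w^2/2}\,\d s=2\sqrt e$.

Suppose first that $E\ge1$. The entropy inequality and $\lambda w\le(\lambda^2+w^2)/2$ give
\[
\lambda\int_0^1f^*w\,\d s\le E+\ln\int_0^1e^{\lambda w}\,\d s\le E+\frac{\lambda^2}2+\ln(2\sqrt e).
\]
Take $\lambda=\sqrt E$ and apply \eqref{rearr} to $f$.

Suppose next that $E<1$. Let $g=|f-1|$ and $\Psi(a)=(1+a)\ln(1+a)-a$. Since $\Psi(|a|)\le\Psi(a)$ for $a>-1$, we have $\int\Psi(g)\,\d\nu\le E$. Young's inequality $ab\le\Psi(a)+e^b-1-b$ gives
\[
\lambda\int_0^1g^*w\,\d s\le E+\lambda^2\int_0^1e^w\,\d s,\qquad0<\lambda\le1.
\]
Letting $\lambda\downarrow\sqrt E$, we find $\int_0^1g^*w\,\d s\le C\sqrt E$. Now apply \eqref{rearr} to $(f-1)_+$ and $(f-1)_-$, which are both at most $g$.

$3\implies2$: Applying \eqref{rLSI} to $1+\eps f$ and letting $\eps\to0$ gives \eqref{RPI}. To prove \eqref{UI}, choose $\eta\in(0,1)$ with $Ae^{-1/(A\eta)}\le1/2$, and let $B=B(y,\sqrt t)$. Then $P_{\eta t}(y,B)\ge1/2$. By approximation \eqref{WHI} extends to indicator functions, and with $p=2$ it gives
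\[
P_{\eta t}(z,B)\ge\tfrac14e^{-Cd(y,z)^2/t},\qquad z\in X.
\]
Integrate this against $P_{(1-\eta)t}(x,\d z)$, which gives mass at least $1/2$ to $B(x,\sqrt{t/\eta})$.

$2\implies1$: By \eqref{RPI}, $P_tf$ has Lipschitz constant at most $\sqrt{C/t}\,\|f\|_\infty$ for $f\in\lip_b(X)$. This is \eqref{TV}.
\end{proof}

\section{Kantorovich--Wasserstein distances and gradient estimates}

\subsection{Statement}

Let $m$ be a Borel measure with $0<V(x,r):=m(B(x,r))<\infty$, and write $f_B$ for the $m$-average of $f$ over $B$. We assume that for every ball $B=B(x,r)$ with $r^2<t_*$, and every $f\in\lip_b(X)$,
\begin{equation}\label{PI}
V(x,2r)\le AV(x,r),\qquad\int_B|f-f_B|\,\d m\le Ar\int_B|\nabla f|\,\d m .
\end{equation}
We also assume that $P_t(x,\d y)=p_t(x,y)\,m(\d y)$, where the Borel functions $p_t$ satisfy the Chapman--Kolmogorov equation at all points, and
\begin{equation}\label{gauss}
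\frac{e^{-Ad(x,y)^2/t}}{AV(x,\sqrt t)}\le p_t(x,y)\le\frac{Ae^{-d(x,y)^2/(At)}}{V(x,\sqrt t)},\qquad0<t<t_*.
\end{equation}
The kernel need not be symmetric or continuous in $y$, and $m$ need not be invariant.

\begin{theorem}\label{wasserstein}
Assume \eqref{PI} and \eqref{gauss}. The following are equivalent, each with a constant independent of $t\in(0,t_*)$:
\begin{enumerate}
\item The bound \eqref{WC} for some $p\in[1,\infty]$.
\item The bound \eqref{TV}.
\item The inequality \eqref{RPI}, or equivalently \eqref{HKC}.
\item The inequality \eqref{rLSI}, or equivalently \eqref{ETI} or \eqref{WHI}.
\item The gradient estimate \eqref{GE}.
\item The bound \eqref{WC} for all $p\in[1,\infty]$.
\end{enumerate}
In each implication, the new constants depend only on the assumed ones.
\end{theorem}

\begin{remark}
For symmetric Dirichlet forms, the implications $2\implies5\implies4$ are due to Baudoin and Yang \cite{BY}. In that setting they also derive the Poincar\'e inequality and \eqref{gauss} from doubling and item 2. Our proof of $2\implies5$ has the same outline as theirs. One bounds $\nabla\ln p_t$, shows that $p_t$ grows in time far from the diagonal, and deduces a weighted Poincar\'e inequality of the kind used in \cite{BBBC,El}. They obtain these steps from a Li--Yau inequality. We obtain them from Lemma \ref{ratio}, with no integration by parts.
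\end{remark}

We will use the standard volume bound
\begin{equation}\label{volume}
V(x,R)\le Ce^{CR/r}V(x,r),\qquad r^2<t_*.
\end{equation}
To see it, let $R\ge r$, and take a maximal $r/2$-separated subset of $B(x,R-r/4)$. The balls of radius $r$ about its points cover $B(x,R+r/4)$. Those of radius $r/4$ are disjoint and lie in $B(x,R)$. Hence $V(x,R+r/4)\le A^2V(x,R)$.

It follows from \eqref{gauss} and \eqref{volume} that \eqref{GT} and \eqref{UI} hold, and that $u_t=p_t(\cdot,y)$ is bounded. Thus $u_t$ is a solution in the sense of Section \ref{semigroup}.

\subsection{Kernel estimates and a weighted Poincar\'e inequality}

In this subsection we also assume \eqref{TV}. Fix $x$, and let $\rho=d(x,\cdot)$ and $\nu=\delta_xP_1$.

\begin{lemma}\label{kernel}
For all $y\in X$,
\begin{align}
|\nabla p_1(\cdot,y)|(x)&\le C(1+\rho(y))\,p_1(x,y),\label{K1}\\
p_{1+s}(x,y)&\le4^{1+Cs(1+\rho(y))^2}p_1(x,y),\qquad0\le s\le1.\label{K2}
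\end{align}
Moreover, there are constants $\tau_0,M>0$ such that
\begin{equation}\label{K3}
p_{1+\tau}(x,y)\ge2p_1(x,y)\qquad\text{if }\tau\le\tau_0\text{ and }\tau\rho(y)^2\ge M.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(t)=p_t(x,y)$. By \eqref{gauss}, Corollary \ref{nodelay} applies at every $t\in[1,2]$ with $L=C(1+\rho(y))^2$. This gives \eqref{K1} and, by iteration, \eqref{K2}.

For \eqref{K3}, let $\eta=\alpha/16$ and $\tau_0=\eta/4$. Call a pair $(t,\tau)$ \emph{slow} if $t\le1$, $\tau\le\eta t/4$ and $r_\tau(t)\ge1/2$. We claim that for every slow pair there is $t'$ such that
\[
(1-\eta)t\le t'\le(1-\eta/2)t,\qquad(t',\tau/2)\text{ is slow},\qquad u(t')\ge\alpha\,4^{-1/\tau}u(t).
\]
Indeed, at each time $s=t-i\tau\ge(1-\eta)t$ with $i\ge0$ an integer, Lemma \ref{ratio} gives
\[
r_\tau(s)\ge\frac12-\frac2\alpha\,\frac\eta{1-\eta}\ge\frac14.
\]
Let $s$ be the earliest of these times. Then $u(s)\ge4^{-1/\tau}u(t)$. Since $r_\tau(s)=r_{\tau/2}(s)\,r_{\tau/2}(s+\tau/2)$, some $t'\in\{s,s+\tau/2\}$ has $r_{\tau/2}(t')\ge1/2$. We have $u(t')\ge\alpha u(s)$ and $t/2\le(1-\eta)t\le t'\le(1-\eta)t+3\tau/2$. This proves the claim.

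Now suppose that $\tau\le\tau_0$ and $u(1+\tau)<2u(1)$, so that $(1,\tau)$ is slow. Fix $N$ with $(1-\eta/2)^N\le1/(A^2+A)$. Applying the claim $N$ times, we find $t_N\in[(1-\eta)^N,1/(A^2+A)]$ with
\[
u(t_N)\ge\alpha^N4^{-2^N/\tau}u(1).
\]
On the other hand, \eqref{gauss} and doubling give $u(t_N)\le Ce^{-\rho(y)^2}u(1)$. Hence $\tau\rho(y)^2\le C$, and any larger constant can serve as $M$.
\end{proof}

\begin{lemma}\label{increment}
There is $C_1\ge1$ such that, for $g\in\lip_b(X)$ and $0<\tau\le1/C_1$,
\[
|P_{1+\tau}g(x)-P_1g(x)|\le C\sqrt\tau\sup_{0\le s\le C_1\tau}P_{1+s}|\nabla g|(x).
\]
\end{lemma}

\begin{proof}
Fix $y$, and let $r=\sqrt\tau$ and $B=B(y,r)$. Telescoping over the balls $B_k=B(y,2^{-k}r)$, and using \eqref{PI} and the lower bound in \eqref{gauss}, we get
\begin{equation}\label{near}
|g(y)-g_B|\le Cr\sum_{k\ge0}2^{-k}(|\nabla g|)_{B_k}\le Cr\sum_{k\ge0}2^{-k}P_{4^{-k}\tau}|\nabla g|(y).
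\end{equation}
Next, join $y$ to a point $z\in B(y,nr)$ by $n$ steps of length at most $r$ along a geodesic. Apply \eqref{PI} to the balls of radius $2r$ about the successive points, and compare their volumes with $V(y,r)$ by \eqref{volume}. This gives
\[
(|g-g_B|)_{B(z,r)}\le\frac{Cre^{Cn}}{V(y,r)}\int_{B(y,(n+2)r)}|\nabla g|\,\d m .
\]
As $z$ runs over a maximal $r$-separated subset of $B(y,nr)$, the balls $B(z,r)$ cover $B(y,nr)$, and their volumes sum to at most $Ce^{Cn}V(y,r)$. Hence
\[
\int_{B(y,nr)}|g-g_B|\,\d m\le Cre^{Cn}\int_{B(y,(n+2)r)}|\nabla g|\,\d m.
\]
Multiply by $Ae^{-(n-1)^2/A}/V(y,r)$ and sum over $n\ge1$. Using both bounds in \eqref{gauss}, we obtain, for $C_1$ large enough,
\begin{equation}\label{far}
|P_\tau g(y)-g_B|\le\frac{Cr}{V(y,r)}\int e^{-cd(y,z)^2/\tau}|\nabla g|(z)\,m(\d z)\le CrP_{C_1\tau}|\nabla g|(y).
\end{equation}
Add \eqref{near} and \eqref{far}, and integrate in $y$ against $\nu$.
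\end{proof}

\begin{proposition}\label{weighted}
For every $f\in\lip_b(X)$ there is $c_f\in\R$ such that
\[
\int(1+\rho)|f-c_f|\,\d\nu\le C\int|\nabla f|\,\d\nu .
\]
\end{proposition}

\begin{proof}
Choose $R_0\ge1$ with $M/R_0^2\le\min(\tau_0,1/C_1)$. Let $R\ge R_0$ and $\tau=M/R^2$. Suppose that $0\le g\in\lip_b(X)$ vanishes outside the closed annulus $\{R\le\rho\le4R\}$. Then so does $|\nabla g|$. Using in turn \eqref{K3}, Lemma \ref{increment} and \eqref{K2}, we get
\begin{equation}\label{annulus}
\int g\,\d\nu\le P_{1+\tau}g(x)-P_1g(x)\le\frac{C_2}R\int|\nabla g|\,\d\nu .
\end{equation}
Here $C_2$ does not depend on $R$, because $\tau(1+\rho)^2\le25M$ on the annulus.

Now fix $R=\max(R_0,8C_2)$. Put $B=B(x,2R)$, $c_f=f_B$ and $g=|f-c_f|$. For $k\ge0$ let $R_k=2^kR$. Let $\chi_k$ be the piecewise linear function of $\rho$ which equals $1$ at $R_{k+1}$ and vanishes outside $(R_k,R_{k+2})$. Then $|\nabla\chi_k|\le1/R_k$, and $\sum\chi_k\le1$ with equality outside $B$. Applying \eqref{annulus} to each $\chi_kg$ gives
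\[
\int_{B^c}\rho g\,\d\nu\le\sum_k4R_k\int\chi_kg\,\d\nu\le4C_2\int|\nabla f|\,\d\nu+\frac{8C_2}R\int g\,\d\nu .
\]
We have $8C_2/R\le1$, and $\rho-1\ge(1+\rho)/3$ outside $B$. Therefore
\[
\int(1+\rho)g\,\d\nu\le C\int|\nabla f|\,\d\nu+C\int_Bg\,\d\nu.
\]
On $B$, the density $p_1(x,\cdot)$ is comparable to the constant $1/V(x,1)$. By Remark \ref{scaling} we may assume $t_*>4R^2$, and then \eqref{PI} bounds the last integral by $C\int|\nabla f|\,\d\nu$.
\end{proof}

\subsection{Proof of the equivalences}

\begin{proof}[Proof of Theorem \ref{wasserstein}]
Items 2, 3 and 4 are equivalent by Theorem \ref{main}, and $6\implies1$ is trivial.

$2\implies5$: By \eqref{H2} with $\tau=1/2$, the difference quotients of $p_1(\cdot,y)$ near $x$ are dominated by $Cp_{3/2}(x,y)$. So \eqref{fatou}, \eqref{K1} and Proposition \ref{weighted} give
\[
|\nabla P_1f|(x)=|\nabla P_1(f-c_f)|(x)\le C\int(1+\rho)|f-c_f|\,\d\nu\le CP_1|\nabla f|(x).
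\]

$5\implies6$: Let $p,q\in[1,\infty]$ be conjugate exponents. By \eqref{GE}, the map $x\mapsto\delta_xP_t$ is weakly continuous, and $|\nabla P_tf|(x)\le K\|\,|\nabla f|\,\|_{L^q(\delta_xP_t)}$. Kuwada's duality theorem \cite[Theorem 2.2]{Ku}, \cite{Ku2} states that this estimate implies \eqref{WC} with the same constant $K$.

$1\implies2$: Applied to point masses, \eqref{WC} shows that $P_t$ multiplies Lipschitz constants by at most $K$. Let $f\in\lip_b(X)$ with $|f|\le1$, and let $u_t=P_tf$. We first prove a H\"older estimate, by a coupling form of Nash's oscillation argument \cite{FS}.

Let $0<\ell=d(x,x')\le1$. By \eqref{gauss}, the measures $\delta_xP_{\ell^2}$ and $\delta_{x'}P_{\ell^2}$ have a common part of mass at least $c$. So they have a coupling $(Y,Y')$ with $\mathbb P(Y\ne Y')\le1-c$, and $\mathbb E\,d(Y,Y')\le C\ell$ by \eqref{GT}. By H\"older's inequality, there are constants $\theta,\kappa\in(0,1)$ with
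\[
\mathbb E\,d(Y,Y')^\theta\le(1-c)^{1-\theta}C^\theta\ell^\theta\le\kappa\ell^\theta .
\]
Choose $\eta\in(0,1)$ with $\kappa':=\kappa(1-\eta)^{-\theta/2}<1$. Let $[\,\cdot\,]_\theta$ be the $\theta$-H\"older seminorm, and put $N=\sup_{0<t\le1}t^{\theta/2}[u_t]_\theta$. This is finite, because the $u_t$ are uniformly bounded and uniformly Lipschitz. If $\ell^2\le\eta t$, the coupling gives
\[
|u_t(x)-u_t(x')|\le\kappa\ell^\theta[u_{t-\ell^2}]_\theta\le\kappa'Nt^{-\theta/2}\ell^\theta.
\]
For points at any larger distance $\ell$, the left side is at most $2\le2(\eta t)^{-\theta/2}\ell^\theta$. Hence $N\le2\eta^{-\theta/2}$.

It follows that for a large constant $L$, the $L$-Lipschitz function $g=\inf_y[u_1(y)+Ld(y,\cdot)]$ satisfies $0\le u_1-g\le1/2$. For arbitrary $x,x'$, put $\Delta(t)=\|\delta_xP_t-\delta_{x'}P_t\|$. Writing $P_2f=P_1g+P_1(u_1-g)$ and taking the supremum over $f$, we get $\Delta(2)\le KLd(x,x')+\Delta(1)/2$. By scaling,
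\[
\Delta(2t)\le\frac{KL\,d(x,x')}{\sqrt t}+\frac12\Delta(t),\qquad0<t\le1.
\]
Since $\Delta\le2$, iteration gives $\Delta(1)\le2KL\,d(x,x')\sum_{k\ge1}2^{-k/2}$. This is \eqref{TV}.
\end{proof}

\section{Applications to diffusions with rough coefficients}\label{applications}

The parametrix method provides Gaussian bounds and \eqref{TV} for many operators to which neither $\Gamma_2$-calculus nor the theory of symmetric Dirichlet forms applies. Theorem \ref{wasserstein} then gives all the other inequalities.

\subsection{Elliptic diffusions with multiplicative noise}

In $\R^n$, consider the equation
\begin{equation}\label{sde}
\d Y_t=b(Y_t)\,\d t+\sigma(Y_t)\,\d B_t .
\end{equation}
Assume that $b$ is bounded and Borel, that $\sigma$ is bounded and uniformly H\"older continuous with some positive exponent, and that $\sigma\sigma^*$ is uniformly positive definite. Then \eqref{sde} has a unique weak solution. Let $P_t$ be its semigroup.

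\begin{theorem}\label{sde-thm}
For every $t_*<\infty$ there is a $C$ such that the following hold for $0<t<t_*$. The kernel $P_t$ satisfies \eqref{rLSI}, \eqref{ETI} and \eqref{WHI} with constant $C/t$. Moreover, for $f\in\lip_b(\R^n)$ and $\mu_0,\mu_1\in\cP(\R^n)$,
\[
|\nabla P_tf|\le CP_t|\nabla f|,\qquad W_\infty(\mu_0P_t,\mu_1P_t)\le CW_\infty(\mu_0,\mu_1).
\]
\end{theorem}

\begin{proof}
By \cite[Theorem 1.2]{MPZ}, $P_t$ has a continuous density which, for $t<t_*$, satisfies
\[
ct^{-n/2}e^{-C|x-y|^2/t}\le p_t(x,y),\qquad p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\]
In \cite{MPZ} the Gaussians are centered along the flow of a mollified drift. That flow moves $x$ by at most $\|b\|_\infty t$, so only the constants are affected. These bounds give \eqref{gauss} and \eqref{TV}, and the Chapman--Kolmogorov equation holds everywhere by continuity. Lebesgue measure satisfies \eqref{PI}, so Theorem \ref{wasserstein} applies.
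\end{proof}

\begin{remark}
For multiplicative noise, Wang \cite{Wa} proved a power Harnack inequality by coupling. He assumed a Lipschitz-type condition on the coefficients, and required $p$ to exceed a threshold depending on the oscillation of $\sigma$. Theorem \ref{sde-thm} covers all $p>1$, with the factor $p/(p-1)$ of the Gaussian case. On the other hand, Wang's constants do not depend on the dimension, and his coefficients may depend on time.
\end{remark}

\subsection{Non-divergence operators on Carnot groups}

Let $\mathbb G$ be a Carnot group of any step, with its Haar measure and Carnot--Carath\'eodory distance, and let $V_1,\dots,V_k$ be a basis of the first layer. Condition \eqref{PI} holds at all scales \cite[Section 11]{HaKo}. Consider
\[
L=\sum_{i,j=1}^ka_{ij}(x)V_iV_j,
\]
where $(a_{ij})$ is symmetric, bounded, uniformly positive definite and uniformly H\"older continuous. The fundamental solution of $\partial_t-L$ is constructed in \cite{BLU}. It satisfies the Chapman--Kolmogorov equation, and on bounded time intervals it obeys Gaussian upper bounds together with its horizontal derivatives. The Gaussian lower bound is proved in \cite{BU}. Thus \eqref{gauss} and \eqref{TV} hold for every finite $t_*$. By Theorem \ref{wasserstein}, all the conclusions of Theorem \ref{sde-thm} hold for the semigroup of $L$. For constant coefficients, the gradient estimate is contained in \cite[Theorem E]{BY}.

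\end{document}
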